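\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,theorem}

\theoremstyle{change}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theorembodyfont{\rmfamily}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{nothing}[theorem]{}
\newenvironment{proof}{\noindent{\bf Proof}\ }{\hfill$\Box$\bigskip}

\renewcommand{\le}{\leqslant}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\infl}{\mathrm{inf}}
\newcommand{\defl}{\mathrm{def}}
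\newcommand{\supp}{\mathrm{supp}}
\newcommand{\fb}[1]{\left[\frac{#1}{U,\phi}\right]}

\title{Subfunctors of the $A$-fibered Burnside Functor in Characteristic Zero: A Short Proof\footnote{MR Subject Classification 19A22, 20C15; Keywords: monomial Burnside ring, fibered biset functors, $B$-groups, composition factors}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Let $A$ be an abelian group and $\KK$ a field of characteristic zero, and suppose that, for each finite group $G$, the group $\Hom(G,A)$ is finite and split by $\KK$. Boltje and Y\i lmaz determined the subfunctors and the composition factors of the $A$-fibered biset functor $B^A_\KK$ by means of $B^A$-pairs. We give a short proof of both results under the same hypotheses. It rests on one elementary observation, valid over any commutative ring: a leading coefficient of the action of a transitive fibered biset is a coefficient of an ordinary deflation. The proof needs no M\"obius inversion, no classification of the primitive idempotents of $B^A_\KK(G)$, and no factorization theory of fibered bisets.
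\end{abstract}


\section{Introduction}\label{sec intro}

Let $A$ be an abelian group and let $\KK$ be a field. An $A$-fibered biset functor over $\KK$, in the sense of Boltje and Co\c{s}kun \cite{BC}, attaches a $\KK$-vector space to every finite group $G$. As for Bouc's biset functors \cite{Bouc}, these spaces are connected by restriction, induction, inflation, deflation and transport along isomorphisms. In addition, $G^*:=\Hom(G,A)$ acts on the space attached to $G$. The basic example is the functor $B^A_\KK$, whose value at $G$ is Dress's $A$-fibered Burnside ring \cite{Dress} with coefficients in $\KK$. Several representation rings are quotients of such functors, which explains the interest in their subfunctors.

\smallskip
Suppose that all the groups $G^*$ are finite and that $\KK$ is a splitting field of characteristic zero for them. Boltje and Y\i lmaz singled out certain pairs $(G,\Phi)$ with $\Phi\in\Hom(G^*,\KK^\times)$, the $B^A$-pairs, and ordered their isomorphism classes by a quotient relation $\preccurlyeq$. They proved that the subfunctors of $B^A_\KK$ correspond to the upward closed subsets of this poset \cite[Theorem~8.8]{BY}, and they determined the composition factors \cite[Proposition~9.2, Theorem~9.3]{BY}. The case $A=\{1\}$ is due to Bouc \cite[Chapter~5]{Bouc}, and a version for $p$-groups to Co\c{s}kun and Y\i lmaz \cite{CY}. Calder\'on \cite{Cal} later extended the formal part of the theory to Green biset functors with commutative split semisimple evaluations. In that generality, an inclusion between ideals generated by idempotents is expressed by the non-vanishing of a certain product. For $B^A_\KK$ one still has to show that this condition amounts to $\preccurlyeq$, and this is the difficult step. The purpose of this paper is to prove the results of Boltje and Y\i lmaz, including this step, directly from the formulas that define $B^A_\KK$.

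\smallskip
We proceed in the following order. Section~\ref{sec prereq} collects the defining formulas. Section~\ref{sec lemma} contains the coefficient lemma on which the argument depends. In Section~\ref{sec idem} we write down idempotents $e_{(G,\Phi)}$ and show that a subfunctor is determined by those that it contains. The lattice of subfunctors is obtained in Section~\ref{sec subfunctors}, see Theorem~\ref{thm lattice}, and the composition factors in Section~\ref{sec factors}, see Proposition~\ref{prop simple} and Theorem~\ref{thm factors}. Besides the defining formulas, we use only Burnside's theorem on marks for the ordinary Burnside ring and the orthogonality relations for finite abelian groups. The classification of simple functors in \cite{BC} serves only to give the composition factors their usual labels.

\smallskip
The obstacle in the fibered case is that a transitive fibered biset with stabilizing pair $(U,\phi)$ need not factor through the deflation by $k_2(U)$. In \cite{BY} it is overcome by three lemmas: a criterion relating factorizations to extensions of characters, an extension result proved by induction on the group order, and a product formula \cite[Lemmas~5.1--5.3]{BY}. These rely on the canonical decomposition of fibered bisets and on a calculus of all primitive idempotents of $B^A_\KK(G)$, which is derived from the $-_+$-construction and a M\"obius inversion formula \cite[Sections~3 and~4]{BY}. We do not try to factor the biset through a deflation. We compute a single coefficient of its action, and this linear form, up to a twist, always factors through the deflation. Lemma~\ref{lem coeff}, which says so, involves neither idempotents nor induction, and it takes the place of all three lemmas. The finer results on deflation constants in \cite[Section~6]{BY} are not required for the main theorems, and we do not reprove them.

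\smallskip
The closest precursors of Lemma~\ref{lem coeff} are in \cite{BY}: leading terms are inspected in Case~2 of the proof of Lemma~5.2 there, and the coefficient of the identity in a deflated idempotent is computed in the proof of Proposition~4.3(b). The product that we take as the definition of $e_{(G,\Phi)}$ can be read off from \cite[Theorem~3.2]{BY}. The strategy of following idempotents along inflations and deflations is Bouc's and is also used in \cite{BY} and \cite{Cal}. The passage from the lattice to the composition factors follows \cite[Section~9]{BY}.

\begin{notation}
All groups other than $A$, $\KK^\times$ and groups of homomorphisms are finite. We write $K<G$ for a proper subgroup, ${}^tK:=tKt^{-1}$, and $[K\backslash G/L]$ for a set of double coset representatives. For $U\le G\times H$, the projections of $U$ to $G$ and $H$ are $p_1(U)$ and $p_2(U)$, and $k_2(U):=\{h\in H\mid (1,h)\in U\}$, a normal subgroup of $p_2(U)$. The {\em graph} of a homomorphism $f\colon G\to H$ is $\{(g,f(g))\mid g\in G\}$.
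\end{notation}


\section{Prerequisites on the functor $B_k^A$}\label{sec prereq}

In this section and the next, $A$ is any abelian group, written multiplicatively, and $k$ is any commutative ring. The material of this section is standard, see \cite[Sections~1--3]{BC}.

\begin{nothing}\label{noth defs}
(a) Let $\calM(G)$ be the set of all $(K,\psi)$ with $K\le G$ and $\psi\in K^*$. The $G$-conjugacy classes $[K,\psi]_G$ form the {\em standard basis} of the commutative $k$-algebra $B^A_k(G)$, in which
\begin{equation}\label{eqn product}
  [K,\psi]_G\cdot[L,\chi]_G=\sum_{t\in[K\backslash G/L]}[K\cap{}^tL,\ \psi\cdot{}^t\chi]_G\,.
\end{equation}
Inside such brackets, homomorphisms are understood to be restricted to the subgroup shown. We identify $\lambda\in G^*$ with $[G,\lambda]_G$. Then $kG^*$ is a subalgebra of $B^A_k(G)$ and $\lambda\cdot[K,\psi]_G=[K,\lambda\psi]_G$. The $[K,\psi]_G$ with $K<G$ span an ideal, and the projection along this ideal is an algebra homomorphism
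\[
  \pi_G\colon B^A_k(G)\to kG^*\,.
\]

(b) The morphisms from $H$ to $G$ in the $A$-fibered biset category form the module $B^A_k(G,H):=B^A_k(G\times H)$. Its standard basis elements are written $\fb{G\times H}$. For $(U,\phi)\in\calM(G\times H)$ and $(K,\psi)\in\calM(H)$, set
\[
  U*K:=\{g\in G\mid (g,h)\in U\text{ for some }h\in K\}\,,\qquad (\phi*\psi)(g):=\phi(g,h)\psi(h)\,,
\]
where $h\in K$ and $(g,h)\in U$. If, for some $g$, the last expression depends on the choice of $h$, we read the symbol $[U*K,\phi*\psi]_G$ as $0$. By the Mackey formula \cite[Corollary~2.5]{BC}, morphisms act on $B^A_k$ by
\begin{equation}\label{eqn action}
  \fb{G\times H}\cdot_H[K,\psi]_H=\sum_{t\in[p_2(U)\backslash H/K]}[U*{}^tK,\ \phi*{}^t\psi]_G\,.
\end{equation}
A {\em subfunctor} $F$ of $B^A_k$ is a family of submodules $F(G)\subseteq B^A_k(G)$ that is stable under all these maps.

\smallskip
(c) For $K\le G$ and an epimorphism $f\colon G\to H$, the following maps are special cases of (\ref{eqn action}) with $\phi=1$:
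\begin{gather*}
  \res^G_K([L,\chi]_G)=\sum_{t\in[K\backslash G/L]}[K\cap{}^tL,{}^t\chi]_K\,,\qquad \ind_K^G([L,\chi]_K)=[L,\chi]_G\,,\\
  \infl_f([L,\chi]_H)=[f^{-1}(L),\chi\circ f]_G\,,\\
  \defl_f([L,\psi]_G)=\begin{cases}[f(L),\chi]_H,&\text{if $\psi=\chi\circ f|_L$ for some $\chi\in f(L)^*$,}\\ 0,&\text{otherwise.}\end{cases}
\end{gather*}
If $f$ is the natural map $G\to G/N$, we write $\defl^G_{G/N}$ for $\defl_f$.
\end{nothing}

\begin{lemma}\label{lem standard}
Let $x\in B^A_k(G)$, $z\in B^A_k(H)$ and $(U,\phi)\in\calM(G\times H)$.

\smallskip
{\rm (a)} One has $[K,\psi]_G\cdot x=\ind_K^G(\psi\cdot\res^G_K(x))$ for $(K,\psi)\in\calM(G)$. Moreover, $F(G)$ is an ideal of $B^A_k(G)$ for every subfunctor $F$.

\smallskip
{\rm (b)} With $Q:=p_2(U)$, one has $\fb{G\times H}\cdot_H z=\fb{G\times Q}\cdot_Q\res^H_Q(z)$.

\smallskip
{\rm (c)} If $U$ is the graph of an epimorphism $f\colon G\to H$, then $\fb{G\times H}\cdot_H z=\lambda\cdot\infl_f(z)$, where $\lambda(g):=\phi(g,f(g))$.

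\smallskip
{\rm (d)} If $f\colon G\to H$ is an epimorphism, then $\defl_f(\infl_f(z)\cdot x)=z\cdot\defl_f(x)$.
\end{lemma}

\begin{proof}
For $x=[L,\chi]_G$, both sides in (a) equal the sum in (\ref{eqn product}). This sum is also the result of applying the morphism with $U=\{(g,g)\mid g\in K\}$ and $\phi(g,g)=\psi(g)$ to $x$, so $F(G)$ is an ideal. Parts (b) and (c) are read off from (\ref{eqn action}), using $U*{}^tK=U*(Q\cap{}^tK)$ for (b).

For (d), take $z=[L,\chi]_H$ and $x=[K,\psi]_G$, and put $L':=f^{-1}(L)$. Then $f$ induces a bijection $L'\backslash G/K\to L\backslash H/f(K)$, and it maps $L'\cap{}^tK$ onto $L\cap{}^{f(t)}f(K)$ with kernel ${}^t(K\cap\ker f)$. So both sides are zero if $\psi$ is non-trivial on $K\cap\ker f$, and otherwise they agree term by term.
\end{proof}


\section{A coefficient lemma}\label{sec lemma}

Coefficients always refer to the standard basis.

\begin{lemma}\label{lem coeff}
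Let $(U,\phi)\in\calM(G\times H)$ with $p_2(U)=H$, set $N:=k_2(U)$, and let $\alpha\in G^*$. For $z\in B^A_k(H)$, let $c(z)$ be the coefficient of $[G,\alpha]_G$ in $\fb{G\times H}\cdot_H z$. If the linear form $c$ is not zero, then $p_1(U)=G$ and there exists $\beta\in H^*$ such that, for all $z$,
\[
  c(z)=\text{the coefficient of $[H/N,1]_{H/N}$ in $\defl^H_{H/N}(\beta\cdot z)$.}
\]
\end{lemma}

\begin{proof}
Since $p_2(U)=H$, the sum in (\ref{eqn action}) has a single term. Thus $c([K,\psi]_H)$ equals $1$ if the following two conditions hold, and $0$ otherwise:

\smallskip
(i) $U*K=G$;

\smallskip
(ii) $\phi(g,h)\psi(h)=\alpha(g)$ for all $(g,h)\in U$ with $h\in K$.

\smallskip\noindent
As $c\neq0$, they hold for at least one $(K,\psi)$. Then (i) gives $p_1(U)=G$. Condition (ii) with $h=1$ shows that the homomorphism $U\to A$, $(g,h)\mapsto\phi(g,h)\alpha(g)^{-1}$, is trivial on the kernel of the surjection $U\to H$. Hence there is $\beta\in H^*$ with
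\[
  \phi(g,h)=\alpha(g)\beta(h)\quad\text{for all $(g,h)\in U$.}
\]

Now let $(K,\psi)\in\calM(H)$ be arbitrary. As $g$ runs through $G$, the set $\{h\in H\mid(g,h)\in U\}$ runs through all cosets of $N$ in $H$. So (i) says that $K$ meets every such coset, that is, $KN=H$. Since $p_2(U)=H$, condition (ii) says that $\beta|_K\cdot\psi=1$. Together, these say exactly that $\defl^H_{H/N}([K,\beta\psi]_H)=[H/N,1]_{H/N}$. The two linear forms in the statement therefore agree on the standard basis.
\end{proof}


\section{The idempotents $e_{(G,\Phi)}$ and supports}\label{sec idem}

For the rest of the paper, $\KK$ is a field of characteristic zero, and for every finite group $G$ we assume that $G^*$ is finite and that $\KK$ is a splitting field for it.

\begin{nothing}\label{noth pairs}
(a) By a {\em pair} $(G,\Phi)$ we mean a finite group $G$ together with $\Phi\in\Hom(G^*,\KK^\times)$. Extending $\Phi$ linearly to $\KK G^*$, we get an algebra homomorphism
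\[
  s_{(G,\Phi)}:=\Phi\circ\pi_G\colon B^A_\KK(G)\to\KK\,.
\]
For an epimorphism $f\colon G\to H$, define $\Phi_f(\chi):=\Phi(\chi\circ f)$ for $\chi\in H^*$. Since $f^{-1}(L)=G$ only for $L=H$, we have
\begin{equation}\label{eqn s inf}
  s_{(G,\Phi)}\circ\infl_f=s_{(H,\Phi_f)}\,.
\end{equation}
We write $(H,\Psi)\preccurlyeq(G,\Phi)$ if $\Psi=\Phi_f$ for some epimorphism $f\colon G\to H$, and call the pairs {\em isomorphic} if $f$ can be taken bijective. This gives a partial order on the isomorphism classes $[G,\Phi]$ of pairs, the one of \cite[Definition~7.3]{BY}. If $f$ is the natural map $G\to G/N$, we write $\Phi_N$ for $\Phi_f$.

\smallskip
(b) By the orthogonality relations, the elements
\[
  e_\Phi:=\frac1{|G^*|}\sum_{\lambda\in G^*}\Phi(\lambda^{-1})\lambda\ \in\KK G^*
\]
satisfy $\sum_\Phi e_\Phi=1$, $\Phi'(e_\Phi)=\delta_{\Phi,\Phi'}$, and $\lambda e_\Phi=\Phi(\lambda)e_\Phi$ for $\lambda\in G^*$.

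\smallskip
(c) Let $B(G)$ be the ordinary Burnside ring. Burnside's theorem, see \cite[Section~2.5]{Bouc}, states that the marks $[X]\mapsto|X^K|$, one for each conjugacy class of subgroups $K$, form an isomorphism from $\QQ\otimes B(G)$ onto a product of copies of $\QQ$. Let $e_G$ have mark $1$ at $G$ and mark $0$ at all proper subgroups. Its restriction to a proper subgroup has only zero marks, and its coefficient at $[G/G]$ is its mark at $G$. Viewing $e_G$ in $B^A_\KK(G)$ via $[G/K]\mapsto[K,1]_G$, we thus have
\begin{equation}\label{eqn eG}
  \res^G_K(e_G)=0\ \text{ for $K<G$,}\qquad\text{and}\qquad 1-e_G\in\sum_{K<G}\KK\,[K,1]_G\,.
\end{equation}
For each pair $(G,\Phi)$ we define
\[
  e_{(G,\Phi)}:=e_\Phi\cdot e_G\in B^A_\KK(G)\,.
\]
\end{nothing}

\begin{proposition}\label{prop idem}
Let $(G,\Phi)$ be a pair and $e:=e_{(G,\Phi)}$.

\smallskip
{\rm (a)} One has $\res^G_K(e)=0$ for $K<G$, and $\pi_G(e)=e_\Phi$. In particular, $s_{(G,\Phi')}(e)=\delta_{\Phi,\Phi'}$.

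\smallskip
{\rm (b)} One has $x\cdot e=s_{(G,\Phi)}(x)\,e$ for all $x\in B^A_\KK(G)$.

\smallskip
{\rm (c)} If $f\colon G\to H$ is an epimorphism, then $\defl_f(e)\in\KK\,e_{(H,\Phi_f)}$.
\end{proposition}

\begin{proof}
(a) This follows from (\ref{eqn eG}), because $\res^G_K(\lambda\cdot e_G)=\lambda|_K\cdot\res^G_K(e_G)$ for $\lambda\in G^*$, and $\pi_G$ is multiplicative.

\smallskip
(b) For $x\in G^*$, see \ref{noth pairs}(b). For $x=[K,\psi]_G$ with $K<G$, both sides vanish, by Part~(a) and Lemma~\ref{lem standard}(a).

\smallskip
(c) Put $z:=e_{(H,\Phi_f)}$. By (b), (\ref{eqn s inf}) and (a),
\begin{equation}\label{eqn up}
  \infl_f(z)\cdot e=s_{(H,\Phi_f)}(z)\,e=e\,.
\end{equation}
Lemma~\ref{lem standard}(d) gives $\defl_f(e)=z\cdot\defl_f(e)$, and this lies in $\KK z$ by (b).
\end{proof}

By (a) and (b), $e_{(G,\Phi)}$ is the unique primitive idempotent on which $s_{(G,\Phi)}$ takes the value $1$. It is therefore the element called $e^G_{(G,\Phi)}$ in \cite{BY}.

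\begin{definition}
The {\em support} $\supp(F)$ of a subfunctor $F$ of $B^A_\KK$ is the class of pairs $(G,\Phi)$ with $e_{(G,\Phi)}\in F(G)$.
\end{definition}

\begin{proposition}\label{prop supp}
Let $F$ be a subfunctor of $B^A_\KK$.

\smallskip
{\rm (a)} A pair $(G,\Phi)$ lies in $\supp(F)$ if and only if $s_{(G,\Phi)}$ is non-zero on $F(G)$. Hence the support of a sum of subfunctors is the union of their supports.

\smallskip
{\rm (b)} If $(H,\Psi)\in\supp(F)$ and $(H,\Psi)\preccurlyeq(G,\Phi)$, then $(G,\Phi)\in\supp(F)$.

\smallskip
{\rm (c)} The space $F(G)$ is spanned by the elements $\ind_K^G(e_{(K,\Theta)})$ with $K\le G$ and $(K,\Theta)\in\supp(F)$. In particular, $F$ is determined by its support.
\end{proposition}

\begin{proof}
Since $F(G)$ is an ideal, (a) follows from Proposition~\ref{prop idem}(a),(b), and (b) follows from (\ref{eqn up}).

The elements listed in (c) lie in $F(G)$. Conversely, write $x\in F(G)$ as
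\[
  x=(1-e_G)\cdot x+\sum_\Phi s_{(G,\Phi)}(x)\,e_{(G,\Phi)}\,.
\]
By (a), only pairs in $\supp(F)$ contribute to the sum. By (\ref{eqn eG}) and Lemma~\ref{lem standard}(a), the term $(1-e_G)\cdot x$ lies in $\sum_{K<G}\ind_K^G(F(K))$. Induction on $|G|$ finishes the proof.
\end{proof}


\section{$B^A$-pairs and the subfunctors of $B^A_\KK$}\label{sec subfunctors}

The hypotheses of Section~\ref{sec idem} remain in force. The following notions are those of \cite[Sections~7 and~8]{BY}; see also Remark~\ref{rem compare}.

\begin{definition}\label{def BA}
(a) For a pair $(H,\Psi)$, let $E_{(H,\Psi)}$ be the subfunctor generated by $e_{(H,\Psi)}$. Thus $E_{(H,\Psi)}(G)=B^A_\KK(G,H)\cdot_H e_{(H,\Psi)}$, and $E_{(H,\Psi)}\subseteq F$ means the same as $(H,\Psi)\in\supp(F)$.

\smallskip
(b) A pair $(H,\Psi)$ is a {\em $B^A$-pair} if $\defl^H_{H/N}(e_{(H,\Psi)})=0$ for every non-trivial normal subgroup $N$ of $H$. By transport of structure, this depends only on the class $[H,\Psi]$.

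\smallskip
(c) Let $\calB^A$ be the set of isomorphism classes of $B^A$-pairs, ordered by $\preccurlyeq$. A subset of $\calB^A$ is {\em closed} if, with each of its elements, it contains all larger elements of $\calB^A$.
\end{definition}

\begin{proposition}\label{prop key}
Let $(H,\Psi)$ be a $B^A$-pair.

\smallskip
{\rm (a)} Let $(U,\phi)\in\calM(G\times H)$ and $y:=\fb{G\times H}\cdot_H e_{(H,\Psi)}$. If $\pi_G(y)\neq0$, then $U$ is the graph of an epimorphism $G\to H$.

\smallskip
{\rm (b)} The support of $E_{(H,\Psi)}$ consists of the pairs $(G,\Phi)$ with $(H,\Psi)\preccurlyeq(G,\Phi)$.
\end{proposition}

\begin{proof}
Write $e:=e_{(H,\Psi)}$.

\smallskip
(a) Since $y\neq0$, Lemma~\ref{lem standard}(b) and Proposition~\ref{prop idem}(a) give $p_2(U)=H$. Put $N:=k_2(U)$. Some $[G,\alpha]_G$ has a non-zero coefficient in $y$. So Lemma~\ref{lem coeff} shows that $p_1(U)=G$ and provides $\beta\in H^*$ with
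\[
  0\neq\defl^H_{H/N}(\beta\cdot e)=\Psi(\beta)\,\defl^H_{H/N}(e)\,.
\]
As $(H,\Psi)$ is a $B^A$-pair, $N$ is trivial. Together with $p_1(U)=G$ and $p_2(U)=H$, this is the assertion.

\smallskip
(b) These pairs lie in the support by Proposition~\ref{prop supp}(b). Conversely, let $(G,\Phi)$ lie in the support. The elements $y=\fb{G\times H}\cdot_H e$ span $E_{(H,\Psi)}(G)$, so $s_{(G,\Phi)}(y)\neq0$ for one of them. By (a) and Lemma~\ref{lem standard}(c), we have $y=\lambda\cdot\infl_f(e)$ with $\lambda\in G^*$ and an epimorphism $f\colon G\to H$. Now (\ref{eqn s inf}) gives
\[
  0\neq s_{(G,\Phi)}(y)=\Phi(\lambda)\,s_{(H,\Phi_f)}(e)\,,
\]
and so $\Phi_f=\Psi$ by Proposition~\ref{prop idem}(a).
\end{proof}

\begin{theorem}\label{thm lattice}
The assignments
\[
  F\mapsto\calZ(F):=\{[H,\Psi]\in\calB^A\mid E_{(H,\Psi)}\subseteq F\}
  \quad\text{and}\quad
  \calZ\mapsto F_\calZ:=\sum_{[H,\Psi]\in\calZ}E_{(H,\Psi)}
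\]
are mutually inverse, inclusion preserving bijections between the subfunctors of $B^A_\KK$ and the closed subsets of $\calB^A$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop supp}(b), $E_{(H,\Psi)}$ depends only on $[H,\Psi]$, and $\calZ(F)$ is closed. Both assignments clearly preserve inclusions. By Propositions~\ref{prop supp}(a) and \ref{prop key}(b),
\begin{equation}\label{eqn supp FZ}
  \supp(F_\calZ)=\{(G,\Phi)\mid [H,\Psi]\preccurlyeq[G,\Phi]\text{ for some }[H,\Psi]\in\calZ\}\,.
\end{equation}
For closed $\calZ$ this gives $\calZ(F_\calZ)=\calZ$.

Now let $F$ be a subfunctor. Then $F_{\calZ(F)}\subseteq F$. Given $(G,\Phi)\in\supp(F)$, choose $(H,\Psi)\preccurlyeq(G,\Phi)$ in $\supp(F)$ with $|H|$ minimal. If $\defl^H_{H/N}(e_{(H,\Psi)})\neq0$, then $(H/N,\Psi_N)\in\supp(F)$ by Proposition~\ref{prop idem}(c), and minimality forces $N=\{1\}$. Hence $(H,\Psi)$ is a $B^A$-pair, its class lies in $\calZ(F)$, and $(G,\Phi)\in\supp(F_{\calZ(F)})$ by (\ref{eqn supp FZ}). So $F$ and $F_{\calZ(F)}$ have the same support, and they are equal by Proposition~\ref{prop supp}(c).
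\end{proof}

\begin{remark}\label{rem compare}
Definition~\ref{def BA}(b) is one of four equivalent conditions in \cite[Proposition~7.2]{BY}. We do not need the other three, but their equivalence with ours is now immediate.

\smallskip
(a) If $(H,\Psi)$ is a $B^A$-pair and $E_{(H,\Psi)}(G)\neq0$, then $H$ is isomorphic to a subquotient of $G$, by Propositions~\ref{prop supp}(c) and \ref{prop key}(b). This property implies that $E_{(H,\Psi)}$ vanishes on all groups of order less than $|H|$, which in turn implies that $(H,\Psi)$ is a $B^A$-pair.

\smallskip
(b) Proposition~\ref{prop idem}(c) defines scalars $m^N_{(H,\Psi)}$ by $\defl^H_{H/N}(e_{(H,\Psi)})=m^N_{(H,\Psi)}\,e_{(H/N,\Psi_N)}$. So $(H,\Psi)$ is a $B^A$-pair if and only if $m^N_{(H,\Psi)}=0$ for all $N\neq\{1\}$.
\end{remark}


\section{Composition factors of $B^A_\KK$}\label{sec factors}

We continue with the hypotheses of Section~\ref{sec idem}, and first recall how simple functors are labelled.

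\begin{nothing}\label{noth labels}
(a) Let $\Gamma_G$ be the group, under composition, of those standard basis elements $\fb{G\times G}$ for which $U$ is the graph of an automorphism. It is identified with $G^*\rtimes\Out(G)$, where the class $\bar f$ of $f\in\Aut(G)$ acts on $G^*$ by $\lambda\mapsto\lambda\circ f^{-1}$. The element $(\lambda,\bar f)$ corresponds to the graph $U$ of $f^{-1}$ with $\phi(g,f^{-1}(g))=\lambda(g)$. By Lemma~\ref{lem standard}(c) it acts on $B^A_\KK(G)$ as $x\mapsto\lambda\cdot\infl_{f^{-1}}(x)$. Since $\infl_{f^{-1}}$ is transport of structure along $f$, we obtain
\begin{equation}\label{eqn Gamma}
  (\lambda,\bar f)\cdot_G e_{(G,\Phi)}=\Phi_f(\lambda)\,e_{(G,\Phi_f)}\,.
\end{equation}

(b) In \cite[Section~9]{BC} a simple $A$-fibered biset functor $S$ receives a label $S_{(G,K,\kappa,V)}$ in the following way. The group $G$ has least order with $S(G)\neq0$. The identity of $B^A_\KK(G,G)$ is a sum of idempotents $f_{(K,\kappa)}$, indexed by the $G$-fixed $(K,\kappa)\in\calM(G)$, and $f_{(K,\kappa)}$ is a linear combination of standard basis elements with $K\le k_2(U)$, see \cite[Section~4]{BC}. One chooses $(K,\kappa)$ with $V:=f_{(K,\kappa)}S(G)\neq0$ and regards $V$ as a module for a group $\Gamma_{(G,K,\kappa)}$, which equals $\Gamma_G$ for $K=\{1\}$. We only use the following consequence: if all standard basis elements outside $\Gamma_G$ annihilate $S(G)$, then $S\cong S_{(G,\{1\},1,S(G))}$.
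\end{nothing}

For a pair $(G,\Phi)$, let $\Out(G)_\Phi$ be the stabilizer of $\Phi$, let $\KK_\Phi$ be the one-dimensional module for $G^*\rtimes\Out(G)_\Phi$ on which $(\lambda,\bar f)$ acts by $\Phi(\lambda)$, and set
\[
  V_\Phi:=\Ind_{G^*\rtimes\Out(G)_\Phi}^{G^*\rtimes\Out(G)}(\KK_\Phi)\,.
\]
This module is irreducible, being a sum of transitively permuted lines that afford distinct characters of $G^*$.

\begin{proposition}\label{prop simple}
Let $(G,\Phi)$ be a $B^A$-pair, and let $J_{(G,\Phi)}$ be the sum of the $E_{(H,\Psi)}$ over all $[H,\Psi]\in\calB^A$ with $[G,\Phi]\prec[H,\Psi]$.

\smallskip
{\rm (a)} $J_{(G,\Phi)}$ is the only maximal subfunctor of $E_{(G,\Phi)}$.

\smallskip
{\rm (b)} The quotient $S_{(G,\Phi)}:=E_{(G,\Phi)}/J_{(G,\Phi)}$ is isomorphic to $S_{(G,\{1\},1,V_\Phi)}$.

\smallskip
{\rm (c)} If $(H,\Psi)$ is a $B^A$-pair with $S_{(H,\Psi)}\cong S_{(G,\Phi)}$, then $[H,\Psi]=[G,\Phi]$.
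\end{proposition}

\begin{proof}
Write $E$, $J$ and $S$ for the three functors attached to $(G,\Phi)$.

\smallskip
(a) Under Theorem~\ref{thm lattice}, $E$ corresponds to the smallest closed set containing $[G,\Phi]$. Its largest proper closed subset is obtained by removing $[G,\Phi]$, and corresponds to $J$.

\smallskip
(b) Propositions~\ref{prop supp}(c) and \ref{prop key}(b) show that $E$ vanishes on groups of order less than $|G|$, that $J(G)=0$, and that $S(G)=E(G)$ is spanned by the $e_{(G,\Phi')}$ with $\Phi'$ in the $\Out(G)$-orbit of $\Phi$. Their images $e_{\Phi'}$ under $\pi_G$ are linearly independent. So they form a basis of $E(G)$, and $E(G)\cap\ker(\pi_G)=0$.

Each of these $(G,\Phi')$ is a $B^A$-pair. By Proposition~\ref{prop key}(a), a standard basis element outside $\Gamma_G$ therefore maps $E(G)$ into $E(G)\cap\ker(\pi_G)=0$. By (\ref{eqn Gamma}), $\Gamma_G$ permutes the lines $\KK e_{(G,\Phi')}$ transitively, and the line $\KK e_{(G,\Phi)}$ has stabilizer $G^*\rtimes\Out(G)_\Phi$ and is isomorphic to $\KK_\Phi$. Hence $S(G)\cong V_\Phi$, and \ref{noth labels}(b) applies.

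\smallskip
(c) Comparing the smallest groups on which the two functors are non-zero gives $|H|=|G|$. So $S_{(H,\Psi)}(G)$ is spanned by the images of the $e_{(G,\Theta)}$ with $[G,\Theta]=[H,\Psi]$, and $G^*$ acts on $e_{(G,\Theta)}$ by $\Theta$. As the character $\Phi$ occurs in $S(G)$, it is one of these $\Theta$.
\end{proof}

\begin{theorem}\label{thm factors}
Suppose that $F'\subset F$ are subfunctors of $B^A_\KK$ with simple quotient $F/F'$. Then exactly one class $[G,\Phi]\in\calB^A$ satisfies $E_{(G,\Phi)}\subseteq F$ and $E_{(G,\Phi)}\not\subseteq F'$. For this class,
\[
  E_{(G,\Phi)}+F'=F\,,\qquad E_{(G,\Phi)}\cap F'=J_{(G,\Phi)}\,,\qquad F/F'\cong S_{(G,\Phi)}\,.
\]
Consequently, $[G,\Phi]\mapsto S_{(G,\{1\},1,V_\Phi)}$ induces a bijection from $\calB^A$ onto the set of isomorphism classes of composition factors of $B^A_\KK$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm lattice} there is a class $[G,\Phi]$ in $\calZ(F)\smallsetminus\calZ(F')$. For any such class, simplicity of $F/F'$ gives $E_{(G,\Phi)}+F'=F$, and so $E_{(G,\Phi)}/(E_{(G,\Phi)}\cap F')\cong F/F'$. Proposition~\ref{prop simple}(a) then yields $E_{(G,\Phi)}\cap F'=J_{(G,\Phi)}$ and $F/F'\cong S_{(G,\Phi)}$. The uniqueness of the class and the last assertion follow from Proposition~\ref{prop simple}(b),(c).
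\end{proof}


\end{document}
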